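\documentclass[11pt, fleqn]{article}

\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{e}}

\title{A Short Proof of Polynomial-Time Fair and Efficient Allocation\\ with a Fixed Number of Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the division of indivisible goods among agents with additive valuations.
Mahara proved that, for a fixed number of agents, polynomial time suffices to find an allocation that is envy-free up to one good (EF1) and fractionally Pareto optimal (fPO).
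His algorithm maintains a market equilibrium, and its analysis follows alternating paths through a sequence of transfers and price increases.

We give a short, self-contained proof of this theorem.
For each vector of bundle sizes, take the allocation that maximizes the product, over all goods, of the value of the good to its owner, with ties broken lexicographically.
A simple recurrence lists these allocations, and an extremal argument with two cases shows that one of them is EF1 and fPO.
The proof covers zero values and ties, and it uses no alternating paths, matching theory, or fixed-point theorem.
\end{abstract}

\section{Introduction}\label{sec:int}

Fair division asks how to share resources so that the outcome is both \emph{fair} and \emph{efficient}.
When goods are indivisible, envy may be unavoidable, and a standard requirement is \emph{envy-freeness up to one good} (EF1)~\cite{budish,lipton}: any envy toward a bundle disappears once a suitable good is taken out of it.
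Efficiency is measured by \emph{Pareto optimality} (PO), or by the stronger \emph{fractional Pareto optimality} (fPO), which also excludes improvements that split goods.

For additive valuations, Caragiannis et al.~\cite{caragiannis} obtained EF1 and PO together by maximizing Nash social welfare, an APX-hard problem~\cite{lee}.
Barman, Krishnamurthy, and Vaish~\cite{bkv} reached the same guarantee in pseudo-polynomial time, and deduced by a limit argument that EF1 is compatible with fPO.
Mahara~\cite{mahara} then computed an EF1 and fPO allocation in polynomial time for any fixed number of agents.
The purpose of this paper is to prove his theorem with as little machinery as we can.

\subsection{Related Work}

\paragraph{Fair and efficient allocation for indivisible goods}
The algorithms of~\cite{bkv,mahara} move goods along alternating paths in the maximum bang-per-buck graph of a Fisher market, and raise the prices of the goods reachable in that graph.
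Mahara first reduces to instances satisfying Hall's condition.
He then inserts the agents one by one, and bounds the running time by a lexicographic potential built from distances in the graph.

Shah~\cite{shah} reports that a recent work~\cite{dim} computes an EF1 and fPO allocation in strongly polynomial time for an arbitrary number of agents.
It does so by finding agent weights that bound the total price of the goods that only one agent can receive.
That result is stronger than the theorem proved here.
We know it only through Shah's account, so we cannot compare the two arguments in detail, and we make no use of it.

\paragraph{Enumerating efficient allocations}
Br\^anzei and Sandomirskiy~\cite{branzei} showed that the efficient allocations of a non-degenerate instance with a fixed number of agents can be searched in polynomial time.
Garg and Murhekar~\cite{gm} used this search for goods: they perturb the instance, rely on the existence of an EF1 and fPO allocation there, and obtain EF1 and PO in the original instance.
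Mahara~\cite{chores} proved the corresponding result for chores, with existence supplied by the KKM lemma; see also~\cite{gsw}.
Our algorithm is an enumeration too.
It keeps fPO in the original instance, and we prove the existence statement that it needs from scratch.

\subsection{Our Contributions}

Our contribution is a new proof of the following result.
Here $n$ is the number of agents and $m$ is the number of goods.

\begin{theorem}[Mahara~\cite{mahara}]\label{thm:main}
For every fixed $n$, there is a polynomial-time algorithm that finds an EF1 and fPO allocation for $n$ agents with nonnegative additive valuations.
\end{theorem}

Our algorithm performs $O(m^n)$ arithmetic operations, the same order as the bound on the number of iterations in~\cite{mahara}.
The proof consists of four short lemmas and an operation count.
The only outside tool is Fourier--Motzkin elimination, applied to linear systems of constant size.

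The same algorithm yields the second theorem of~\cite{mahara}.
For this consequence alone we quote, as Mahara does, a lemma of~\cite{bkv} on identical valuations.

\begin{theorem}[Mahara~\cite{mahara}]\label{thm:nash}
The allocation in Theorem~\ref{thm:main} can be chosen, still in polynomial time, to have at least $\mathrm{e}^{-1/\mathrm{e}}$ times the maximum Nash social welfare.
\end{theorem}

\subsection{Our Techniques}

Give each agent a weight, and let her bid her weighted value on every good.
Following~\cite{bkv}, we look for weights and an allocation such that each good goes to a highest bidder, and each bundle costs at least $1$ but at most $1$ without its best good.

Suppose that owners need to be highest bidders only up to a factor $q>1$, and that some agent spends less than $1$.
If she outbids the owner of a good, she takes it.
If she outbids no owner, she multiplies her weight by $q$.
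Both moves increase the same potential, so no agent underspends at a maximum of that potential.
The victim of a move may become poor, but this never has to be repaired, which is why no paths appear.

These moves serve only to prove existence.
To find the allocation, we multiply the winning bids over all goods.
The weights then contribute a factor that depends only on the bundle sizes.
Hence, as $q\to1$, the allocation maximizes a product that involves no weights at all, among the allocations with its bundle sizes.
It remains to try every vector of sizes.

Several ingredients are borrowed.
The two moves are those of ascending auctions with a small bid increment~\cite{bertsekas,dgs,gk}.
The price condition and the passage to a limit come from~\cite{bkv}, and lexicographic tie-breaking is standard.
The link between weights and bundle sizes is the easy direction of duality for the transportation problem, written multiplicatively; compare the degree vectors in~\cite{postnikov}.
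What we add is the observation that these ingredients replace the whole market algorithm and its analysis.

\subsection{Organization}
Section~\ref{sec:pre} sets up the model and a certificate for EF1 and fPO.
Section~\ref{sec:alg} presents the algorithm, Section~\ref{sec:ana} proves Theorem~\ref{thm:main}, and Section~\ref{sec:con} concludes.
Theorem~\ref{thm:nash} is derived in Appendix~\ref{ap:nash}.

\section{Preliminaries}\label{sec:pre}

\paragraph{The fair division model}
Write $[t]=\{1,\dots,t\}$.
The agents are $N=[n]$ and the goods are $M=[m]$.
Agent $i$ has value $v_{ig}\ge0$ for good $g$, and value $v_i(S)=\sum_{g\in S}v_{ig}$ for $S\subseteq M$.
An \emph{allocation} $\bx=(\bx_i)_{i\in N}$ partitions the goods into possibly empty bundles, and $\bx(g)$ denotes the owner of $g$.
A \emph{fractional allocation} $\by$ consists of numbers $y_{ig}\ge0$ with $\sum_i y_{ig}\le1$ for each $g$; it gives agent $i$ the value $v_i(\by_i)=\sum_g y_{ig}v_{ig}$.

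Let $\hat v_i(S)=v_i(S)-\max_{g\in S}v_{ig}$ be the value of $S$ without its best good, with $\hat v_i(\emptyset)=0$.
For all $S$ and $g$ we have
\begin{equation}\label{eq:hat}
\hat v_i(S\setminus\{g\})\le\hat v_i(S)\le v_i(S)
\qquad\text{and}\qquad
\hat v_i(S\cup\{g\})\le v_i(S).
\end{equation}

\paragraph{Fairness and efficiency notions}
An allocation $\bx$ is \emph{EF1} if, for all $i,j\in N$ with $\bx_j\ne\emptyset$, some $g\in\bx_j$ satisfies $v_i(\bx_j\setminus\{g\})\le v_i(\bx_i)$.
It is \emph{fPO} if no fractional allocation $\by$ has $v_i(\by_i)\ge v_i(\bx_i)$ for all $i$, with at least one inequality strict.

\paragraph{Normalization}
A good that nobody values can be set aside and handed to anyone at the end.
Multiplying all values by a common positive number affects neither EF1 nor fPO.
We therefore assume that $m\ge1$, that \emph{every good has positive value to some agent}, and that \emph{every positive value exceeds $1$}.

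\paragraph{Certificates}
A vector $\bw\in\mathbb{R}^N$ of \emph{weights} is a \emph{certificate} for an allocation $\bx$ if
\begin{enumerate}[label=(C\arabic*),leftmargin=4em]
\item $w_jv_{jg}\le w_{\bx(g)}v_{\bx(g)g}$ for all $j\in N$ and $g\in M$;
\item $w_i\,\hat v_i(\bx_i)\le1$ for all $i\in N$;
\item $w_i\max\{1,v_i(\bx_i)\}\ge1$ for all $i\in N$.
\end{enumerate}
This is the price-EF1 condition of~\cite{bkv} expressed in weights, except that the maximum in (C3) allows empty bundles.
By (C3) all weights are positive.
Then (C1) and the normalization show that every good has positive value to its owner.

\begin{lemma}\label{lem:cert}
An allocation that has a certificate is EF1 and fPO.
\end{lemma}
\begin{proof}
Let $\bw$ be a certificate for $\bx$.
By (C1), every fractional allocation $\by$ satisfies $\sum_i w_iv_i(\by_i)\le\sum_i w_iv_i(\bx_i)$.
Since the weights are positive, $\bx$ is fPO.

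Let $i,j\in N$ with $\bx_j\neq\emptyset$, and let $g$ be a good of $\bx_j$ that $j$ values most.
Conditions (C1), (C2) and (C3) give, in this order,
\[
w_iv_i(\bx_j\setminus\{g\})\le w_jv_j(\bx_j\setminus\{g\})\le1\le w_i\max\{1,v_i(\bx_i)\}.
\]
So $v_i(\bx_j\setminus\{g\})$ is at most $v_i(\bx_i)$ or at most $1$.
In the second case it is $0$ by the normalization.
Hence $\bx$ is EF1.
\end{proof}

\section{Our Algorithm}\label{sec:alg}

\paragraph{Scores and leaders}
Let $\bx$ be an allocation of the first $t$ goods, where $0\le t\le m$.
Its \emph{size vector} is $(|\bx_1|,\dots,|\bx_n|)$.
Its \emph{score} is the pair $(\pi(\bx),c(\bx))$ given by
\[
\pi(\bx)=\prod_{g\in[t]}v_{\bx(g)g},\qquad
c(\bx)=\sum_{g\in[t]}c_{\bx(g)g},\qquad
\text{where } c_{ig}=(m+1)\,i\,n^{g}.
\]
Scores are compared lexicographically, so $c$ only breaks ties.
We use two properties of $c$: its values are multiples of $m+1$, and, by the uniqueness of base-$n$ expansions, distinct allocations of $[t]$ have distinct values.
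Among the allocations of $[t]$ with a given size vector, exactly one therefore has the highest score.
We call it a \emph{leader}.

\begin{example}
Suppose that all agents have the same positive valuation.
Then all allocations of $M$ have the same product $\pi$.
The leader with size vector $(k_1,\dots,k_n)$ gives the first $k_1$ goods to agent $1$, the next $k_2$ goods to agent $2$, and so on.
In this case Lemma~\ref{lem:leader} below recovers the known fact that some partition into intervals is EF1~\cite{bilo}.
\end{example}

\paragraph{Main algorithm}
Algorithm~\ref{alg:main} fills a table with one allocation $X(\bk)$ for each size vector $\bk$, adding one good at a time.
It then searches the complete allocations in the table for one with a certificate.
We write $|\bk|=\sum_ik_i$, and $\be_i$ for the $i$-th unit vector.

\begin{algorithm}[ht]
\caption{Main Algorithm}\label{alg:main}
\begin{algorithmic}[1]
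\Require A normalized instance
\Ensure An EF1 and fPO allocation
\State $X(\mathbf{0})\gets$ the allocation of no goods
\For{$t=1,\dots,m$ and each $\bk\in\mathbb{Z}_{\ge0}^N$ with $|\bk|=t$}
\State For each $i$ with $k_i\ge1$, extend $X(\bk-\be_i)$ by giving good $t$ to agent $i$.\label{line:extend}
\State $X(\bk)\gets$ the extension with the highest score
\EndFor
\State \textbf{return} any $X(\bk)$ with $|\bk|=m$ that has a certificate\label{line:return}
\end{algorithmic}
\end{algorithm}

\section{Analysis of Our Algorithm}\label{sec:ana}

Section~\ref{sec:cor} shows that the search in line~\ref{line:return} succeeds, and Section~\ref{sec:time} counts the operations.

\subsection{Correctness}\label{sec:cor}

\begin{theorem}\label{thm:correct}
Algorithm~\ref{alg:main} returns an allocation, and this allocation is EF1 and fPO.
\end{theorem}

We begin with an approximate certificate.
Put $\delta=1/\max_iv_i(M)$, so that $0<\delta<1$.
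Given $q>1$ and weights $\bw$, the \emph{bid} of agent $i$ on good $g$ is
\[
b_{ig}=q^{c_{ig}}\,w_iv_{ig}.
\]
The factor $q^{c_{ig}}$ plays no role in the next proof; it will enforce the tie-breaking rule afterwards.

\begin{lemma}\label{lem:approx}
For every $q\in(1,2]$, there are an allocation $\bx$ of $M$ and weights $\bw\in[\delta,2]^N$ that satisfy {\rm(C3)} and
\begin{enumerate}[label={\rm(A\arabic*)},leftmargin=4em]
\item $b_{jg}\le q\,b_{\bx(g)g}$ for all $j\in N$ and $g\in M$;
\item $w_i\,\hat v_i(\bx_i)\le q$ for all $i\in N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a pair $(\bx,\bw)$ with $\bw\in[\delta,2]^N$ \emph{admissible} if it satisfies (A1) and (A2).
One such pair is obtained by setting all weights to $\delta$ and giving each good to a highest bidder.
There are finitely many allocations, and for each of them the admissible weights form a compact set.
So we may choose an admissible pair that maximizes
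\[
\Phi=\sum_{i\in N}w_i+\sum_{g\in M}b_{\bx(g)g}.
\]
Suppose that (C3) fails for agent $i$, that is, $w_i<1$ and $w_iv_i(\bx_i)<1$.
\begin{itemize}
\item \emph{Some good $g$ has $b_{ig}>b_{\bx(g)g}$.}
Move $g$ to agent $i$.
The owner's bid on $g$ goes up, so (A1) is preserved and $\Phi$ increases.
By~\eqref{eq:hat}, (A2) still holds for the former owner, and it holds for $i$ because $w_i\hat v_i(\bx_i\cup\{g\})\le w_iv_i(\bx_i)<1$.

\item \emph{Every good $g$ has $b_{ig}\le b_{\bx(g)g}$.}
Replace $w_i$ by $qw_i$, which is less than $2$.
Then $\Phi$ increases.
Each new bid of $i$ is at most $q$ times the owner's bid, and no bid decreases, so (A1) is preserved.
So is (A2), because $qw_i\hat v_i(\bx_i)\le qw_iv_i(\bx_i)<q$.
\end{itemize}
In both cases we obtain an admissible pair with larger $\Phi$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:leader}
Some allocation $\bx$ of $M$ is a leader, has a certificate, and satisfies $\pi(\bx)>0$.
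\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:approx} along a sequence of values $q\to1$.
After passing to a subsequence, the allocation is always the same $\bx$ and the weights converge.
In the limit, (A1) and (A2) become (C1) and (C2), while (C3) persists.
So $\bx$ has a certificate.
In particular every good has positive value to its owner, and $\pi(\bx)>0$.

Let $\by$ be an allocation of $M$ with the same size vector as $\bx$.
For each $q$ in the subsequence, multiply the inequalities $b_{\by(g)g}\le q\,b_{\bx(g)g}$ over all $g\in M$.
On both sides the weights contribute the positive factor $\prod_iw_i^{|\bx_i|}$.
Cancelling it leaves
\[
q^{c(\by)}\,\pi(\by)\le q^{c(\bx)+m}\,\pi(\bx).
\]
Letting $q\to1$ gives $\pi(\by)\le\pi(\bx)$.
If $\pi(\by)=\pi(\bx)$, the same inequality gives $c(\by)\le c(\bx)+m$.
Since $c(\bx)$ and $c(\by)$ are multiples of $m+1$, this means $c(\by)\le c(\bx)$.
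Thus $\bx$ is a leader.
\end{proof}

\begin{lemma}\label{lem:table}
If $\bx$ is a leader with size vector $\bk$ and $\pi(\bx)>0$, then $X(\bk)=\bx$.
\end{lemma}
\begin{proof}
We use induction on $t=|\bk|$, the case $t=0$ being trivial.
Let $i=\bx(t)$, and let $\bx'$ be $\bx$ without good $t$.
Then $v_{it}>0$ and $\pi(\bx')>0$.
Giving good $t$ to agent $i$ multiplies $\pi$ by $v_{it}$ and adds $c_{it}$ to $c$, so it preserves the strict order of scores.
Hence $\bx'$ is a leader, since a better allocation with size vector $\bk-\be_i$ would extend to one better than $\bx$.
By induction $X(\bk-\be_i)=\bx'$.
So $\bx$ is one of the extensions formed in line~\ref{line:extend}, and as a leader it is the one selected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:correct}]
By Lemmas~\ref{lem:leader} and~\ref{lem:table}, some $X(\bk)$ with $|\bk|=m$ has a certificate.
Whichever such allocation is returned, it is EF1 and fPO by Lemma~\ref{lem:cert}.
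\end{proof}

\subsection{Running Time}\label{sec:time}

\begin{theorem}\label{thm:time}
For fixed $n$, Algorithm~\ref{alg:main} can be implemented with $O(m^n)$ arithmetic operations and comparisons.
For rational values given in binary, it runs in polynomial time.
\end{theorem}
\begin{proof}
The table has $\binom{m+n}{n}=O(m^n)$ entries.
For each entry we store its score and the owner of its last good, which takes $O(1)$ operations.

Line~\ref{line:return} examines $\binom{m+n-1}{n-1}=O(m^{n-1})$ allocations, and each can be read from the table in $O(m)$ steps.
An allocation $\bx$ with $\pi(\bx)=0$ has no certificate and is skipped.
For the others, since (C3) forces positive weights, (C1) can be replaced by
\[
w_i\ge w_j\cdot\max_{g\in\bx_i}\frac{v_{jg}}{v_{ig}}\qquad\text{for all $i\neq j$ with $\bx_i\ne\emptyset$}.
\]
Together with (C2) and (C3), this is a system of at most $n(n+1)$ linear inequalities in $n$ unknowns.
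We write it down with $O(m)$ operations, and decide its feasibility by Fourier--Motzkin elimination~\cite{schrijver} with $O(1)$ more.

Each score consists of a product of at most $m$ values and an integer with $O(m)$ bits.
Each coefficient of the system is $0$, $1$, a ratio of two values, or a sum of at most $m$ values, up to sign, and the elimination performs only $O(1)$ operations on them.
So all numbers have polynomial length.
\end{proof}

Together, Theorems~\ref{thm:correct} and~\ref{thm:time} prove Theorem~\ref{thm:main}.

\section{Conclusion}\label{sec:con}

Every additive instance has an EF1 and fPO allocation that is determined by its bundle sizes through a maximum-product rule.
This holds for any number of agents, and we fix $n$ only to carry out the search.
It would be interesting to locate a suitable size vector without enumeration by an equally short argument.
That would extend the present proof to the polynomial bound for arbitrary $n$ reported for~\cite{dim}.

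\appendix
\section{Proof of Theorem~\ref{thm:nash}}\label{ap:nash}

The \emph{Nash social welfare} of $\bx$ is $(\prod_iv_i(\bx_i))^{1/n}$.
As in~\cite{bkv,mahara}, we reduce to identical valuations and apply the following result, of which~\cite{fhl} gives a short proof.

\begin{lemma}[\cite{bkv}]\label{lem:identical}
If all agents have the same nonnegative additive valuation, then every EF1 allocation has at least $\mathrm{e}^{-1/\mathrm{e}}$ times the maximum Nash social welfare.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:nash}]
Let $R\ge1$ be the ratio of the largest value to the smallest positive value.
Scale the instance so that every positive value exceeds $R^n$, and run Algorithm~\ref{alg:main}.
Let $\bx$ be its output and $\bw$ a certificate.
Let $\by$ maximize Nash social welfare.
We may assume that the maximum is positive, so each agent $i$ has a good $g_i\in\by_i$ with $v_{ig_i}>0$.

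We claim that no bundle of $\bx$ is empty.
Suppose that $\bx_{i_0}=\emptyset$, and define $i_{s+1}=\bx(g_{i_s})$ for $s\ge0$.
Then $w_{i_0}\ge1$ by (C3), and $w_{i_{s+1}}\ge w_{i_s}/R$ by (C1).
Consider the first repetition $i_s=i_t$, where $s<t\le n$.
Since $i_0$ owns nothing, $s\ge1$.
So $i_s$ owns the two distinct goods $g_{i_{s-1}}$ and $g_{i_{t-1}}$, and she values both.
This gives $w_{i_s}\hat v_{i_s}(\bx_{i_s})>R^{-n}R^{n}=1$, contrary to (C2).

It follows that $v_i(\bx_i)>1$ for all $i$.
Define an additive valuation $p$ by $p(\{g\})=w_{\bx(g)}v_{\bx(g)g}$.
By (C3), every bundle has $p(\bx_i)=w_iv_i(\bx_i)\ge1$.
By (C2), its $p$-value drops to at most $1$ when its best good is removed.
So $\bx$ is EF1 when all agents have valuation $p$.
Lemma~\ref{lem:identical} and (C1) now give
\[
\Bigl(\prod_iw_iv_i(\bx_i)\Bigr)^{1/n}
\ge\mathrm{e}^{-1/\mathrm{e}}\Bigl(\prod_ip(\by_i)\Bigr)^{1/n}
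\ge\mathrm{e}^{-1/\mathrm{e}}\Bigl(\prod_iw_iv_i(\by_i)\Bigr)^{1/n}.
\]
Dividing by $(\prod_iw_i)^{1/n}$ proves the bound.
\end{proof}

\end{document}
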